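\documentclass[12pt]{article}

\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}

\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that solutions to the $\sigma_k$-Loewner-Nirenberg problem on annuli have a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Nguyen proved for $k \geq 2$ that the viscosity solution of the $\sigma_k$-Loewner-Nirenberg problem on $\{a<|x|<b\}$ is radial, has a corner along $|x|=\sqrt{ab}$, and is exactly $C^{1,\frac1k}$ up to this sphere from either side. We give a short proof which uses only calculus and the definition of a viscosity solution. Testing with radial functions shows that every solution is given by one quadrature, from which the regularity is read off. Neither the comparison principle nor the classification of radial solutions is needed.
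\end{abstract}

\section{Introduction}

Throughout, $n \geq 3$, $2 \leq k \leq n$ and $\Omega = \{a<|x|<b\} \subset \RR^n$ with $0<a<b<\infty$. The conformal Hessian of a positive $C^2$ function $u$ is the matrix
\[
A^u = -\frac{2}{n-2} u^{-\frac{n+2}{n-2}}\nabla^2 u + \frac{2n}{(n-2)^2} u^{-\frac{2n}{n-2}} \nabla u \otimes \nabla u - \frac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2 I.
\]
We write $\lambda(M)$ for the eigenvalues of a symmetric matrix $M$ and $\sigma_j$ for the $j$-th elementary symmetric polynomial, and we set $\Gamma_k = \{\lambda \in \RR^n : \sigma_j(\lambda)>0 \text{ for } 1 \leq j \leq k\}$ and $N_k = 2^{-k}\binom nk$. The $\sigma_k$-Loewner-Nirenberg problem, whose case $k=1$ goes back to \cite{LoewnerNirenberg}, asks for $u$ with
\begin{align}
&\sigma_k(\lambda(-A^u)) = N_k, \quad \lambda(-A^u) \in \Gamma_k, \quad u>0 \quad \text{in } \Omega, \label{Eq:PDE}\\
&u(x) \to \infty \quad \text{as } x \to \partial\Omega. \label{Eq:BC}
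\end{align}
Solutions are understood in the following sense; see Li \cite{Li09} and \cite{LiNg}.

\begin{Def}\label{Def:Visc}
A positive $u \in C^0(\Omega)$ is a viscosity solution of \eqref{Eq:PDE} if, whenever $x_0 \in \Omega$ and $\varphi$ is $C^2$ near $x_0$ with $\varphi(x_0)=u(x_0)$, the vector $\lambda = \lambda(-A^\varphi(x_0))$ satisfies:
\begin{enumerate}[(a)]
\item if $\varphi \geq u$ near $x_0$, then $\lambda \in \Gamma_k$ and $\sigma_k(\lambda) \geq N_k$;
\item if $\varphi \leq u$ near $x_0$, then $\lambda \notin \Gamma_k$ or $\sigma_k(\lambda) \leq N_k$.
\end{enumerate}
\end{Def}

Gonz\'alez, Li and Nguyen \cite{GonLiNg} proved that on every smooth bounded domain the problem has exactly one continuous viscosity solution, and that this solution is locally Lipschitz. Their proof relies on a comparison principle of Li, Nguyen and Wang \cite{LiNgWang}. On an annulus the solution cannot be $C^2$, by the classification of radial solutions due to Chang, Han and Yang \cite{CHY}. Its precise regularity is the main theorem of Li and Nguyen \cite{LiNg}, which we reprove here. Put $m = \sqrt{ab}$.

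\begin{thm}[Li and Nguyen]\label{Thm:Main}
Let $u$ be the viscosity solution of \eqref{Eq:PDE}--\eqref{Eq:BC}. Then $u$ depends only on $r = |x|$, and the following hold.
\begin{enumerate}[(i)]
\item $u$ is smooth in $\Omega \setminus \{r = m\}$.
\item On each of the sets $\{a<r\leq m\}$ and $\{m \leq r<b\}$, $u$ belongs to $C^{1,\frac1k}_{\rm loc}$, and it belongs to $C^{1,\gamma}_{\rm loc}$ for no $\gamma>\frac1k$.
\item The one-sided radial derivatives at $r=m$ are
\[
\partial_r \ln u\big|_{r=m^-} = -\frac{n-2}{m}, \qquad \partial_r \ln u\big|_{r=m^+} = 0.
\]
\end{enumerate}
\end{thm}

We deduce this from a formula for $u$. Let
\[
t = t(x) = \ln\frac{|x|}{m}, \qquad T = \frac12\ln\frac ba,
\]
so that $\Omega = \{|t|<T\}$. For $p>0$ and $0 \leq s \leq 1$, set
\begin{equation}\label{Eq:G}
G_p(s) = \int_s^1 \frac{dy}{\sqrt{y^2 + p^{-2}(1-y^n)^{1/k}}}, \qquad T_p = G_p(0).
\end{equation}
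Since $G_p$ is continuous and strictly decreasing, the relation
\begin{equation}\label{Eq:vp}
G_p\big(v_p(t)/p\big) = |t|
\end{equation}
defines an even continuous function $v_p : [-T_p,T_p] \to [0,p]$. It equals $p$ at $0$ and vanishes only at $\pm T_p$.

\begin{thm}\label{Thm:Formula}
There is exactly one $p>0$ with $T_p = T$. For this $p$, every continuous viscosity solution of \eqref{Eq:PDE}--\eqref{Eq:BC} is given by
\begin{equation}\label{Eq:Formula}
u(x) = \big(|x|\,v_p(t(x))\big)^{-\frac{n-2}{2}}.
\end{equation}
\end{thm}

The proof in \cite{LiNg} has three ingredients. The classification in \cite{CHY} is used to solve a singular boundary value problem for the radial ODE. The even extension of that solution is then checked against arbitrary test functions at the corner, by a symmetrization and the convexity of the cone of admissible matrices. Finally, the uniqueness theorem of \cite{GonLiNg, LiNgWang} identifies the result with $u$.

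Our proof uses none of these. We start from an arbitrary solution, not assumed to be radial or Lipschitz, and trap it between the profiles $v_q$ with $q<p$ and those with $q>p$. The only obstacle is that $v_q$ is not a test function at its corner. We avoid it by doubling the single variable $t$: the slopes of $\ln v_q$ at the corner are exactly $\pm1$, and this forces the contact to occur elsewhere. Radial symmetry and uniqueness come out as consequences.

The profiles themselves are not new. Equation \eqref{Eq:ODE} below is a level set of the first integral found in \cite{CHY, Viaclovsky}. Up to a change of variables, the integral $T_p$ and the even reflection appear in \cite{LiNg}. Doubling of variables is a classical device for viscosity solutions; see \cite{CrandallLions, UserGuide}. Comparison with multiples of solutions, and with solutions on slightly larger and smaller domains, is used in \cite{GonLiNg}. Our contribution is to combine these into a direct proof.

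For later work on regularity, see Li, Nguyen and Xiong \cite{LiNgXiong} on domains with disconnected boundary, Duncan and Nguyen \cite{DuncanNg} on singular hypersurfaces, and Wu and Zhou \cite{WuZhou} on convex domains. The other results of \cite{LiNg}, such as those for finite boundary values, are not considered here.

Section \ref{Sec:Proofs} contains the complete proofs of both theorems. The existence of $u$ is part of the setting of Theorem \ref{Thm:Main}. In the appendix, which the proofs do not use, we recover it as well by checking that \eqref{Eq:Formula} is a solution.

\section{Proofs}\label{Sec:Proofs}

\subsection{Preliminaries on radial functions}

For a positive $C^2$ function $\varphi$, the standard substitution $w = \varphi^{-\frac{2}{n-2}}$ gives
\begin{equation}\label{Eq:Aw}
-2A^\varphi = |\nabla w|^2 I - 2w\nabla^2 w.
\end{equation}
Given a positive $C^2$ function $\psi$ of one variable, let $u_\psi(x) = (|x|\,\psi(t(x)))^{-\frac{n-2}{2}}$. For $\varphi = u_\psi$ we have $w = r\psi$ and $\partial_r w = \psi+\psi'$. The eigenvalues of $\nabla^2 w$ are $(\psi+\psi')/r$, with multiplicity $n-1$, and $(\psi'+\psi'')/r$. Hence
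\begin{equation}\label{Eq:Eig}
\lambda(-2A^{u_\psi}) = (\mu,\ldots,\mu,\nu), \qquad \mu = (\psi')^2-\psi^2, \quad \nu = \mu + 2\psi(\psi-\psi'').
\end{equation}

If $\lambda \in \Gamma_k \subset \Gamma_2$, then $\sigma_1(\lambda)>0$ and $\sigma_1(\lambda)^2 - |\lambda|^2 = 2\sigma_2(\lambda)>0$, so $\sigma_1(\lambda)>\max_i\lambda_i$. Thus any $n-1$ entries of $\lambda$ have a positive sum. In particular,
\begin{equation}\label{Eq:Steep}
\lambda(-A^{u_\psi}) \in \Gamma_k \quad \Longrightarrow \quad |\psi'|>\psi.
\end{equation}

\subsection{A lemma on the profiles}

\begin{lem}\label{Lem:Profile}
The functions defined by \eqref{Eq:G} and \eqref{Eq:vp} have the following properties.
\begin{enumerate}[(a)]
\item The map $p \mapsto T_p$ is an increasing homeomorphism of $(0,\infty)$. For fixed $t$, $v_p(t)$ is continuous in $p$ on $\{p : T_p>|t|\}$.
\item $v_p$ is smooth for $0<|t|<T_p$, and $(\ln v_p)'(0^\pm) = \mp1$.
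\item $v_p \in C^{1,\frac1k}([0,T_p])$, but $v_p \notin C^{1,\gamma}([0,\varepsilon])$ for all $\gamma \in (\frac1k,1]$ and $\varepsilon \in (0,T_p)$.
\item If $\psi = \theta\, v_p(\cdot - t_1)$ with $\theta>0$ and $t_1 \in \RR$, then
\[
\lambda(-A^{u_\psi}) \in \Gamma_k \quad\text{and}\quad \sigma_k(\lambda(-A^{u_\psi})) = \theta^{2k}N_k \qquad \text{for } 0<|t-t_1|<T_p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The integrand in \eqref{Eq:G} is positive and continuous for $(p,y) \in (0,\infty)\times[0,1]$. For $0<y<1$ it increases strictly from $0$ to $1/y$ as $p$ goes from $0$ to $\infty$. So $T_p$ increases continuously and strictly from $0$ to $\infty$. The second claim holds because $G_p(s)$ is continuous in $(p,s)$ and strictly monotone in $s$.

(b) Write $v = v_p$. The derivative $G_p'$ is continuous and negative on $[0,1]$, and smooth on $(0,1)$. Hence $v \in C^1([0,T_p]) \cap C^\infty((0,T_p))$, and on $[0,T_p]$
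\begin{equation}\label{Eq:ODE}
v' = -\sqrt{v^2+\mu}<0, \qquad \text{where } \mu = \big(1-(v/p)^n\big)^{1/k}.
\end{equation}
At $t=0$ we have $\mu=0$, so $v'(0^+) = -v(0)$. The rest follows since $v$ is even.

(c) The function $\mu^k = 1-(v/p)^n$ is $C^1$ on $[0,T_p]$, and at $t=0$ it has value $0$ and derivative $n$. Therefore $\mu \in C^{0,\frac1k}([0,T_p])$ and $\mu(t) \sim (nt)^{1/k}$ as $t \to 0^+$. As $v^2+\mu$ has a positive minimum, \eqref{Eq:ODE} gives $v' \in C^{0,\frac1k}([0,T_p])$. If $v'$ were in $C^{0,\gamma}([0,\varepsilon])$, then $\mu = (v')^2-v^2$ would be $O(t^\gamma)$, which forces $\gamma \leq \frac1k$.

(d) The expressions in \eqref{Eq:Eig} are quadratic in $\psi$ and do not involve $t$ explicitly, so we may take $\psi = v$. Then $\mu$ has the same meaning in \eqref{Eq:Eig} and \eqref{Eq:ODE}. We differentiate $\mu^k = 1-(v/p)^n$, using $\mu' = 2v'(v''-v)$, and multiply by $-v/(nv')$. This yields
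\[
\frac kn\,\mu^{k-1}(\nu-\mu) = (v/p)^n = 1-\mu^k.
\]
Thus $\nu>\mu>0$, so that $(\mu,\ldots,\mu,\nu) \in \Gamma_k$, and
\[
\sigma_k(\mu,\ldots,\mu,\nu) = \binom nk\Big(\mu^k + \frac kn\,\mu^{k-1}(\nu-\mu)\Big) = \binom nk = 2^kN_k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Formula}}\label{SSec:Formula}

Lemma \ref{Lem:Profile}(a) provides the unique $p$ with $T_p=T$. Let $u$ be a continuous viscosity solution and put $V = |x|^{-1}u^{-\frac{2}{n-2}}$. This function is positive in $\Omega$ and, by \eqref{Eq:BC}, extends continuously by zero to $\partial\Omega$. We must show that $V(x) = v_p(t(x))$.

Say that $\psi$ touches $V$ from below (above) at $x_0$ if $\psi(t(x)) \leq V(x)$ (respectively $\geq V(x)$) near $x_0$, with equality at $x_0$. If $\psi$ is $C^2$ near $t(x_0)$, then part (a) (respectively (b)) of Definition \ref{Def:Visc} applies to $\varphi = u_\psi$.

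Fix a positive $q \neq p$, and let $\delta = \frac12|T_q-T|$ and $\chi(s) = 1-s^2/\delta^2$.

\medskip
\noindent{\it Step 1:} If $q<p$, then $v_q(t(x)) \leq V(x)$ whenever $|t(x)| \leq T_q$.

Let $c$ be the maximum of
\[
\frac{v_q(\tau)\,\chi(t(x)-\tau)}{V(x)} \quad \text{over} \quad \big\{(x,\tau) : |\tau| \leq T_q,\ |t(x)-\tau| \leq \delta\big\}.
\]
This set is compact, and $x \in \Omega$ on it because $T_q+\delta<T$. By taking $\tau = t(x)$, we see that it suffices to prove $c \leq 1$. Let $c$ be attained at $(x_0,\tau_0)$ and write $t_0 = t(x_0)$. Since $c>0$, we have $|\tau_0|<T_q$ and $|t_0-\tau_0|<\delta$.

Suppose that $\tau_0=0$. Then $\ln v_q(\tau) + \ln\chi(t_0-\tau)$ has a local maximum at $\tau=0$, so Lemma \ref{Lem:Profile}(b) gives $|\chi'(t_0)| \leq \chi(t_0)$. On the other hand, keeping $\tau=0$ and varying $x$ shows that $\frac qc\chi$ touches $V$ from below at $x_0$. By Definition \ref{Def:Visc}(a) and \eqref{Eq:Steep}, $|\chi'(t_0)|>\chi(t_0)$, a contradiction.

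So $\tau_0 \neq 0$. Varying $(x,\tau)$ with $t(x)-\tau$ held fixed, we find that
\[
\theta\,v_q(\cdot - t_0+\tau_0), \qquad \theta = \frac{\chi(t_0-\tau_0)}{c} \leq \frac1c,
\]
touches $V$ from below at $x_0$. This function is smooth near $t_0$. Definition \ref{Def:Visc}(a) and Lemma \ref{Lem:Profile}(d) give $\theta \geq 1$, and so $c \leq 1$.

\medskip
\noindent{\it Step 2:} If $q>p$, then $V(x) \leq v_q(t(x))$ in $\Omega$.

Now let $c$ be the maximum of
\[
\frac{V(x)\,\chi(t(x)-\tau)}{v_q(\tau)} \quad \text{over} \quad \big\{(x,\tau) : x \in \bar\Omega,\ |t(x)-\tau| \leq \delta\big\}.
\]
On this compact set $|\tau| \leq T+\delta<T_q$, so $v_q(\tau)>0$. Again it suffices to prove $c \leq 1$. Let $c$ be attained at $(x_0,\tau_0)$ and write $t_0 = t(x_0)$. Since $c>0$, we have $x_0 \in \Omega$ and $|t_0-\tau_0|<\delta$.

The function $\ln\chi(t_0-\tau) - \ln v_q(\tau)$ has a local maximum at $\tau_0$. If $\tau_0$ were $0$, its derivative would jump upward there by Lemma \ref{Lem:Profile}(b), which is impossible at a maximum. So $\tau_0 \neq 0$. As in Step 1,
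\[
\theta\,v_q(\cdot - t_0+\tau_0), \qquad \theta = \frac{c}{\chi(t_0-\tau_0)} \geq c,
\]
is smooth near $t_0$, and this time it touches $V$ from above at $x_0$. Definition \ref{Def:Visc}(b) and Lemma \ref{Lem:Profile}(d) give $\theta \leq 1$, and so $c \leq 1$.

\medskip
For fixed $x \in \Omega$, let $q \to p$ in both steps. By Lemma \ref{Lem:Profile}(a), $V(x) = v_p(t(x))$.\hfill$\Box$

\subsection{Proof of Theorem \ref{Thm:Main}}

By \eqref{Eq:Formula}, $u$ is radial and
\[
\ln u = -\frac{n-2}{2}\big(\ln r + \ln v_p(t)\big), \qquad t = \ln\frac rm.
\]
Thus $u$ has the same local regularity in $r \in (a,b)$ as the positive even function $v_p$ has in $t \in (-T,T)$. Assertions (i) and (ii) are therefore parts (b) and (c) of Lemma \ref{Lem:Profile}. Finally,
\[
\partial_r\ln u = -\frac{n-2}{2r}\big(1+(\ln v_p)'(t)\big),
\]
and $(\ln v_p)'(0^\pm) = \mp1$ gives (iii).\hfill$\Box$

\appendix
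\section{Appendix: Existence of the solution}

Let $T_p=T$ and define $u$ by \eqref{Eq:Formula}. It is locally Lipschitz and satisfies \eqref{Eq:BC}. Off the sphere $\{r=m\}$ it is a classical solution of \eqref{Eq:PDE} by Lemma \ref{Lem:Profile}(d), and hence a viscosity solution there by ellipticity. We check Definition \ref{Def:Visc} at a point $x_0 = me$ with $|e|=1$. The contact conditions below are those used in \cite{LiNg}. Looking only at tangential directions, as is done in \cite{DuncanNg}, makes symmetrization unnecessary.

The function $W = u^{-\frac{2}{n-2}} = r\,v_p(t)$ equals $mp$ on the sphere, and its radial derivative is $2p$ at $r=m^-$ and $0$ at $r=m^+$. Let $\varphi$ be $C^2$ near $x_0$ with $\varphi(x_0)=u(x_0)$. Put $w = \varphi^{-\frac{2}{n-2}}$ and $\beta = \partial_e w(x_0)$.

If $\varphi \geq u$ near $x_0$, then $w \leq W$ there, and so $2p \leq \beta \leq 0$. This case therefore does not occur.

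If $\varphi \leq u$ near $x_0$, then $w \geq W$ there. Hence $0 \leq \beta \leq 2p$, and the restriction of $w$ to the sphere has a local minimum at $x_0$. Differentiating along great circles, we get $\nabla w(x_0) = \beta e$ and $\nabla^2w(x_0)(\zeta,\zeta) \geq \beta/m$ for every unit vector $\zeta \perp e$. By \eqref{Eq:Aw},
\[
-2A^\varphi(x_0)(\zeta,\zeta) \leq \beta^2-2p\beta \leq 0.
\]
So $-A^\varphi(x_0)$ has at least $n-1$ non-positive eigenvalues. By the observation preceding \eqref{Eq:Steep}, $\lambda(-A^\varphi(x_0)) \notin \Gamma_k$, as required.\hfill$\Box$

\end{document}
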